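# Converses to the Poisson product-form theorem on a single irreducible component

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti and Wiuf proved that an almost essential mass-action system is complex balanced if one and the same Poisson-like measure is stationary on all of its irreducible components. We prove converses that need much less. If a single sufficiently general component carries a Poisson-like law for a non-null set of rate constants, then the network, with its constant species erased, is weakly reversible of deficiency zero. We settle the open question of Cappelletti and Wiuf on equivalent deficiency zero systems: the answer is yes on every component that reaches sufficiently far from the boundary, and no in general. For fixed rate constants, we remove the almost essential hypothesis, find the optimal number of components that force complex balance, and characterise Poisson stationarity on an arbitrary component.

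## 1. Setting and previous results

A *network* $G$ is a finite set of reactions $y_r\to y_r'$, $r\in R$, with complexes in $\mathbb N^n$ and reaction vectors $\zeta_r=y_r'-y_r\ne0$. Put $k=|R|$, $S=\operatorname{span}\{\zeta_r\}$ and $s=\dim S$. Let $d$ be the largest size $|y|=\sum_i y_i$ of a complex. Write
$$(x)_y=\prod_i x_i(x_i-1)\cdots(x_i-y_i+1).$$
For $\kappa\in\mathbb R^k_{>0}$, the *mass-action system* $(G,\kappa)$ jumps from $x\in\mathbb N^n$ to $x+\zeta_r$ at rate $\kappa_r(x)_{y_r}$.

A *component* $\Gamma$ is a closed communicating class of this chain. It lies in the affine space $\mathcal A_\Gamma=\Gamma+S$. Reaction $r$ is *active* on $\Gamma$ if $x\ge y_r$ for some $x\in\Gamma$. Two systems on the same species are *equivalent on $\Gamma$* if every jump out of every state of $\Gamma$ has the same total rate in both.

For $c\in\mathbb R^n_{>0}$, the *Poisson-like law* on $\Gamma$ is
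$$\pi_{c,\Gamma}(x)\propto c^x/x!,\qquad x\in\Gamma .$$
The total jump rate has finite mean under this law. So if it solves the master equation, the jump chain on $\Gamma$ is positive recurrent and there is no other probability solution.

A *circulation* on a directed multigraph is a real weighting of the edges with inflow equal to outflow at each vertex. The vector $c$ is *complex balanced* if $(\kappa_rc^{y_r})_r$ is a circulation on the reaction graph. A graph is *weakly reversible* if its connected components are strongly connected, or equivalently if it has a strictly positive circulation. Put
$$K=\Big\{v\in\mathbb R^R:\sum_r v_r\zeta_r=0\Big\}.$$
If the reaction graph has $m$ vertices and $\ell$ connected components, its circulations form a subspace of $K$ of codimension $m-\ell-s$. Thus *deficiency zero* means that every $v\in K$ is a circulation.

### What is known

We use two classical results.

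* **Deficiency zero theorem** [4, 7]. A weakly reversible network of deficiency zero has a complex balanced $c$ for every $\kappa$.
* **Anderson–Craciun–Kurtz (ACK) theorem** [1]. If $c$ is complex balanced, then $\pi_{c,\Gamma}$ is stationary on every component.

To my knowledge, the best general converse is still the following.

> **Cappelletti–Wiuf** [3, Theorem 5.1]. Suppose that $G$ is *almost essential*, meaning that its components cover all but finitely many states. If $\pi_{c,\Gamma}$ is stationary on every component, with the same $c$, then $c$ is complex balanced.

They remark that finitely many suitably placed states suffice. They also show by examples that one or two components need not suffice, and that $c$ cannot simply be allowed to depend on $\Gamma$. They leave open the characterisation on a single component, and in [3, Section 7] they pose this problem.

> **Question.** Suppose that $\Gamma$ carries a Poisson-like stationary law for all rate constants. Is the system equivalent on $\Gamma$ to a weakly reversible mass-action system of deficiency zero?

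Other work gives the following.

* Deficiency zero, possibly after translating the reactions [9], is sufficient for product form when the rates factorise suitably [5, 6, 10, 12].
* The necessary conditions in [2, 5, 10, 12] concern complex balanced measures or solvability of the traffic equations. They start from complex balance, which is stronger than stationarity.
* Deficiency zero is deduced for generic rates in [13, Appendix B], by the argument of [3] with a common $c$.
* For certain conservative networks, [14] gives algebraic conditions for a product form common to all components.

## 2. New results

A species $i$ is *constant* if $(\zeta_r)_i=0$ for all $r$. Let $G^\flat$ be obtained from $G$ by erasing the constant species from all complexes and merging repeated reactions.

The states of $\Gamma$ that cannot be entered from outside form the set
$$\Gamma^\circ=\{x\in\Gamma: x-\zeta_r\in\Gamma\text{ whenever }x\ge y'_r\}.$$

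* $\Gamma$ is *thick* if all reactions are active on it, and every polynomial of degree at most $d$ that vanishes on $\Gamma^\circ$ vanishes on $\mathcal A_\Gamma$.
* $\Gamma$ is *resonant* if $x_i-l=\sigma(x_j-l')$ on $\mathcal A_\Gamma$ for two distinct non-constant species $i,j$, some integers $0\le l,l'<d$ and some $\sigma>0$.

Every component containing a state with all coordinates large is thick (Lemma 5). Also, $\sigma$ is determined by $i$, $j$ and $S$. Hence **all components that are resonant or not thick lie in one finite union of hyperplanes, depending only on $G$.**

**Theorem 1 (one component, varying rates).** *Let $\Gamma$ be a component on which all reactions are active. Let $\mathcal P_\Gamma$ be the set of $\kappa$ for which $\pi_{c,\Gamma}$ is stationary for some $c$.*

*(a) $\mathcal P_\Gamma$ is either Lebesgue null or all of $\mathbb R^k_{>0}$.*

*(b) Let $\Gamma$ be thick. Then $\mathcal P_\Gamma=\mathbb R^k_{>0}$ if and only if there are $\hat y_r\in\mathbb N^n$ and $\gamma_r>0$ with*
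$$(x)_{y_r}=\gamma_r\,(x)_{\hat y_r}\qquad(x\in\Gamma,\ r\in R),$$
*such that the reactions $\hat y_r\to\hat y_r+\zeta_r$, with repetitions merged, form a weakly reversible network $\hat G$ of deficiency zero.*

*(c) Let $\Gamma$ be thick and not resonant. Then $\mathcal P_\Gamma=\mathbb R^k_{>0}$ if and only if $G^\flat$ is weakly reversible of deficiency zero.*

*(d) There is a network with a three-state component $\Gamma$ such that $\mathcal P_\Gamma=\mathbb R^k_{>0}$, but for no $\kappa$ is the system equivalent on $\Gamma$ to a weakly reversible mass-action system of deficiency zero.*

Inactive reactions can be deleted without changing the chain on $\Gamma$. So (b) answers the Question positively for thick components, and (d) answers it negatively in general.

There are only countably many components. Therefore, for any network without constant species and for almost every $\kappa$, a Poisson-like law on *one* thick non-resonant component implies complex balance.

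**Corollary 2.** *Suppose that the union of the components of $G$ lies in no algebraic hypersurface; for example, $G$ may be almost essential. The following are equivalent.*

1. *For a non-null set of $\kappa$, every component carries a Poisson-like stationary law, whose parameter may depend on the component.*
2. *The same holds for every $\kappa$.*
3. *$G^\flat$ is weakly reversible of deficiency zero.*

The next two theorems hold for every fixed $\kappa$.

**Theorem 3 (sharp form of the Cappelletti–Wiuf theorem).** *Let $(G,\kappa)$ be any mass-action system and let $c\in\mathbb R^n_{>0}$.*

*(a) If $c$ is not complex balanced, then all components on which $\pi_{c,\Gamma}$ is stationary lie in the zero set of one nonzero polynomial of degree at most $d\,2^k$.*

*(b) Let $q=n-s$, and let $W:\mathbb R^n\to\mathbb R^q$ be linear with kernel $S$. Suppose that $\pi_{c,\Gamma}$ is stationary on each member of a family of thick components, and let $\Theta$ be the set of their conserved totals $W(\Gamma)$. If no nonzero polynomial of degree at most $d-1$ vanishes on $\Theta$, then $c$ is complex balanced.*

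*(c) The condition on $\Theta$ is optimal. Let $q,d\ge1$, and let $\emptyset\ne\Theta\subset\{d,d+1,\dots\}^q$ lie in the zero set of a nonzero polynomial of degree at most $d-1$. Then some reversible system with these values of $q$ and $d$ satisfies all the other hypotheses of (b) and has no complex balanced vector.*

Part (a) contains [3, Theorem 5.1], because a cofinite subset of $\mathbb N^n$ lies in no hypersurface. By (b) and (c), $\binom{q+d-1}{q}$ thick components with totals in general position suffice, and no smaller number does. This number is $d$ for one conservation law and $q+1$ for bimolecular networks.

For the last theorem, let $\Gamma$ be any component. Let $D$ be the set of species that are bounded on $\Gamma$, let $U$ be the remaining species, and write $x=(x^D,x^U)$. Put
$$F=\{x^D:x\in\Gamma\},\qquad V=\operatorname{span}\{x'-x: x,x'\in\Gamma,\ x\le x'\}.$$
The set $F$ is finite, and we shall see that $V\subseteq\mathbb R^U$. For each $f\in F$, fix a state $(f,u_f)\in\Gamma$.

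The *saturated system* has, for each $r\in R$ and each $f\in F$ with $f\ge y_r^D$, the reaction
$$(f,\,y_r^U)\to(f+\zeta_r^D,\,y_r'^{\,U})\quad\text{with rate constant }\kappa_r\,(f)_{y_r^D}/f!\,.$$
The constants of repeated reactions are added. A similar raising of reaction order under a conservation law appears in [11].

For a complex $y$ of any system, let $\beta_y$ denote $c^{-y}$ times the inflow minus the outflow at $y$ of the edge weights $\kappa_rc^{y_r}$.

**Theorem 4 (one arbitrary component, fixed rates).**

*(a) $\pi_{c,\Gamma}$ is stationary if and only if, for each $f\in F$, the polynomial*
$$Q_f(u)=\sum_{y:\ y^D=f}\beta_y\,(u)_{y^U},$$
*formed from the saturated system, vanishes on the affine space $u_f+V$.*

*(b) Suppose that $V=\mathbb R^U$. Then $\pi_{c,\Gamma}$ is stationary if and only if $(G,\kappa)$ is equivalent on $\Gamma$ to a mass-action system for which $c$ is complex balanced. The saturated system is then such a system.*

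*(c) Without the hypothesis $V=\mathbb R^U$, a system with a Poisson-like stationary law on $\Gamma$ need not be equivalent on $\Gamma$ to any complex balanced mass-action system.*

The hypothesis of (b) holds, for instance, if each unbounded species $X$ has a reaction $X\to0$ or $0\to X$. It also holds for finite $\Gamma$, where (b) just rewrites the master equation.

## 3. Two lemmas

**Lemma 5.** *There is $M=M(G)$ such that every component containing a state with all coordinates at least $M$ is thick.*

*Proof.* If no component contains a state with all coordinates at least $d$, take $M=d$. Otherwise, every reaction can be fired from such a state and then undone. So there is $\Lambda\ge1$ such that each $-\zeta_r$ is a sum of at most $\Lambda$ reaction vectors.

Put $M=d(d+\Lambda)$, and let $x\in\Gamma$ have all coordinates at least $M$. Any sequence of at most $d+\Lambda$ reactions can be fired from $x$. Choose a basis $\zeta_{r_1},\dots,\zeta_{r_s}$ of $S$. Then
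$$x+\sum_i j_i\zeta_{r_i}\in\Gamma^\circ\qquad(j\in\mathbb N^s,\ |j|\le d).$$
By Newton interpolation, these points determine polynomials of degree at most $d$ on $\mathcal A_\Gamma$. ∎

As in [3], we turn the master equation into a polynomial identity. For $T\subseteq R$, put
$$P_{c,T}(x)=\sum_{r\in T}\kappa_rc^{-\zeta_r}(x)_{y'_r}-\sum_{r\in R}\kappa_r(x)_{y_r},\qquad P_c=P_{c,R}=\sum_y\beta_y\,(x)_y .$$
The polynomials $(x)_y$ are linearly independent. So $c$ is complex balanced exactly when $P_c=0$.

Dividing the master equation at $x$ by $\pi_{c,\Gamma}(x)$ shows that $\pi_{c,\Gamma}$ is stationary if and only if
$$P_{c,T(x)}(x)=0\quad\text{for all }x\in\Gamma,\qquad\text{where } T(x)=\{r:x-\zeta_r\in\Gamma\}.\tag{1}$$

**Lemma 6.** *If $\pi_{c,\Gamma}$ is stationary, then $P_c=0$ on $\Gamma^\circ$. If $P_c=0$ on $\Gamma$, then $\pi_{c,\Gamma}$ is stationary.*

*Proof.* On $\Gamma$ we have $P_{c,T(x)}(x)\le P_c(x)$, with equality on $\Gamma^\circ$. This gives the first claim.

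Since $\Gamma$ is closed, the total inflow and total outflow on $\Gamma$ are equal, and they are finite. Hence $\sum_{x\in\Gamma}\pi_{c,\Gamma}(x)P_{c,T(x)}(x)=0$. If $P_c=0$ on $\Gamma$, every term of this sum is nonpositive, so every term is zero. ∎

## 4. Stationarity forces deficiency zero

The main step does not use mass-action kinetics, so we prove it for general rates. In this section the data are as follows.

* $\zeta_r$, $r\in R$, are nonzero vectors in $\mathbb Z^n$, and $S$ and $K$ are as before.
* $\Gamma\subseteq\mathbb Z^n$ lies in a translate of $S$.
* The jump $\zeta_r$ has rate $\kappa_r\lambda_r(x)$. Here $\lambda_r:\Gamma\to[0,\infty)$ is not identically zero, and $\lambda_r(x)>0$ implies $x+\zeta_r\in\Gamma$.
* $h:\Gamma\to(0,\infty)$ is a fixed weight.

Put $g_r=h\lambda_r$ on $\Gamma$ and $g_r=0$ elsewhere. The measure $h(x)e^{a\cdot x}$ on $\Gamma$ is invariant exactly when
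$$\sum_r\kappa_r\Big(g_r(x-\zeta_r)e^{a\cdot(x-\zeta_r)}-g_r(x)e^{a\cdot x}\Big)=0\qquad(x\in\mathbb Z^n).\tag{2}$$

Let $L_r(a)=\sum_xg_r(x)e^{a\cdot x}$, and let $\Omega$ be the interior of the set where all $L_r$ are finite. The set $\Omega$ is convex and invariant under translation by $S^\perp$. Each $L_r$ is positive and real analytic on $\Omega$.

A *presentation* consists of a directed multigraph with edges $r^-\to r^+$ ($r\in R$), constants $\alpha_r>0$, and for each vertex $u$ a position $b(u)\in\mathbb Z^n$ and a function $\psi_u:\mathbb Z^n\to[0,\infty)$, such that:

* **(P1)** $b(r^+)-b(r^-)=\zeta_r$ and $\psi_{r^+}=\psi_{r^-}$;
* **(P2)** $g_r(x)=\alpha_r\,\psi_{r^-}(x-b(r^-))$ for all $x\in\mathbb Z^n$;
* **(P3)** the graph is weakly reversible, and its circulations are exactly the elements of $K$.

Thus a presentation is a weakly reversible deficiency zero translation of the network, with factorised rates.

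**Theorem 7.** *(a) Suppose that the set of $\kappa$ for which (2) holds for some $a\in\Omega$ is not Lebesgue null. Then a presentation exists.*

*(b) If a presentation exists, then for every $\kappa\in\mathbb R^k_{>0}$, (2) holds for some $a\in\mathbb R^n$.*

Part (b) is the known sufficiency argument [5, 6, 8, 12], included for completeness. Part (a) is the new converse.

*Proof of (a).* **Step 1: every $v\in K$ gives a balance identity.** For $a\in\Omega$, define the probability distributions $\mu_{r,a}(x)=g_r(x)e^{a\cdot x}/L_r(a)$, and put
$$\Delta_x(a,v)=\sum_rv_r\big(\mu_{r,a}(x-\zeta_r)-\mu_{r,a}(x)\big).$$
These quantities do not change when a vector of $S^\perp$ is added to $a$.

Suppose that (2) holds for some $\kappa$ and $a\in\Omega$. We may take $a\in\Omega\cap S$. With $v_r=\kappa_rL_r(a)$, we have $\Delta_x(a,v)=0$ for all $x$. The $\mu_{r,a}$ have finite means, so multiplying by $x$ and summing gives $\sum_r v_r\zeta_r=0$. Thus $v\in K$. In particular, $K$ contains a strictly positive vector.

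It follows that every such $\kappa$ lies in the image of
$$Z=\{(a,v)\in(\Omega\cap S)\times K:\ \Delta_x(a,v)=0\text{ for all }x\}$$
under the smooth map $(a,v)\mapsto(v_r/L_r(a))_r\in\mathbb R^k$.

The domain $(\Omega\cap S)\times K$ is open and convex in a space of dimension $s+(k-s)=k$. Smooth maps between spaces of equal dimension preserve null sets, so $Z$ is not null. A real analytic function on a connected open set that vanishes on a non-null set is identically zero. Hence $\Delta_x(a,v)=0$ for **all** $x$, all $a\in\Omega$ and all $v\in K$.

Multiplying by $e^{t\cdot x}$ and summing over $x$ gives
$$\sum_rv_r\,(e^{\zeta_r\cdot t}-1)\,\frac{L_r(a+t)}{L_r(a)}=0\qquad(v\in K;\ a,\,a+t\in\Omega).\tag{3}$$

**Step 2: an affine vector field.** Fix $v\in K$ and define $X:\Omega\to\mathbb R^n$ by
$$X(a)=\sum_rv_r\,\zeta_r\log L_r(a).$$
The terms of second order in $t$ in (3) give
$$\sum_rv_r(\zeta_r\cdot t)\big(\nabla\log L_r(a)\cdot t\big)=-\tfrac12\sum_rv_r(\zeta_r\cdot t)^2 .$$
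The left side is $\sum_{i,j}t_it_j\,\partial_jX_i(a)$, and the right side does not depend on $a$. So each $E_{ij}=\partial_iX_j+\partial_jX_i$ is constant. As in the classical description of infinitesimal rigid motions,
$$2\,\partial_i\partial_jX_l=\partial_iE_{jl}+\partial_jE_{il}-\partial_lE_{ij}=0 .$$
Therefore $X$ is affine.

**Step 3: circuits.** Call $v\in K\setminus\{0\}$ a *circuit* if its support $C$ is minimal. Circuits span $K$. Fix a circuit and some $r_0\in C$. Since $\sum_r v_r\zeta_r=0$,
$$X(a)=\sum_{r\in C\setminus\{r_0\}}v_r\zeta_r\,\log\frac{L_r(a)}{L_{r_0}(a)} .$$
By minimality, the vectors $v_r\zeta_r$ in this sum are linearly independent. So each $\log(L_r/L_{r_0})$ is affine. That is, $L_r(a)=\alpha e^{b\cdot a}L_{r_0}(a)$ on $\Omega$ for some $\alpha>0$ and $b\in\mathbb R^n$.

A measure on $\mathbb R^n$ is determined by its Laplace transform on a nonempty open set where that transform is finite. Hence $g_r=\alpha\,g_{r_0}(\cdot-b)$ as measures. Both $g_r$ and $g_{r_0}$ are nonzero and supported on $\mathbb Z^n$, so $b\in\mathbb Z^n$.

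**Step 4: the graph.** Put $r$ and $r'$ in the same class if $g_r$ is a positive multiple of a translate of $g_{r'}$. For each class $J$, choose a representative function $\psi_J$, and write
$$g_r=\alpha_r\psi_J(\cdot-b_r)\qquad(r\in J).$$
For $r\in J$, let edge $r$ run from the vertex $(J,b_r)$ to the vertex $(J,b_r+\zeta_r)$. Give the vertex $(J,b)$ the position $b$ and the function $\psi_J$. Then (P1) and (P2) hold, and every circulation lies in $K$.

By Step 3, a circuit $v$ is supported in a single class $J$. Let $\Psi_J$ be the Laplace transform of $\psi_J$. For $r\in J$,
$$\frac{L_r(a+t)}{L_r(a)}=e^{b_r\cdot t}\,\frac{\Psi_J(a+t)}{\Psi_J(a)}.$$
So (3) becomes
$$\sum_rv_r\big(e^{(b_r+\zeta_r)\cdot t}-e^{b_r\cdot t}\big)=0\quad\text{for small }t .$$
Distinct exponentials are linearly independent, so $v$ is a circulation. Hence every element of $K$ is a circulation. This includes the positive vector from Step 1, and (P3) follows.

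*Proof of (b).* By weak reversibility, there is a positive function $\rho$ on the vertices such that $(\kappa_r\alpha_r\rho(r^-))_r$ is a circulation. The vector $(\log\rho(r^+)-\log\rho(r^-))_r$ is orthogonal to all circulations, that is, to $K$. So it equals $(a\cdot\zeta_r)_r$ for some $a$.

Then $\rho(u)e^{-a\cdot b(u)}$ is constant on each connected component of the graph. Therefore $v_r=\kappa_r\alpha_re^{a\cdot b(r^-)}$ is also a circulation. Put $\chi_u(x)=\psi_u(x-b(u))e^{a\cdot(x-b(u))}$. The left side of (2) equals $\sum_rv_r(\chi_{r^+}(x)-\chi_{r^-}(x))$, which is zero. ∎

## 5. Proofs of Theorem 1 and Corollary 2

### Part (a)

Apply Theorem 7 with $h(x)=1/x!$, $\lambda_r(x)=(x)_{y_r}$ and $c_i=e^{a_i}$. Here $\Omega=\mathbb R^n$. ∎

### Parts (b) and (c)

For the "if" directions, $(G,\kappa)$ is equivalent on $\Gamma$ to a mass-action system on $\hat G$ or on $G^\flat$. The deficiency zero theorem and the ACK theorem then apply.

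For the converses, let $\Gamma$ be thick and take a presentation from Theorem 7. Write $\mathcal A=\mathcal A_\Gamma$. Say that $y_r$ is *attached* to the vertex $r^-$, and that $y'_r$ is attached to $r^+$.

**Step 1: complexes attached to the same vertex give proportional polynomials.** For $x\in\Gamma^\circ$ we have
$$g_r(x)=(x)_{y_r}/x!,\qquad g_r(x-\zeta_r)=(x)_{y'_r}/x! .$$
In the second identity, both sides equal $1/(x-y_r')!$ if $x\ge y'_r$, and both vanish otherwise.

By (P1) and (P2), if $y$ is attached to $u$, then $(x)_y$ is a positive constant multiple of $x!\,\psi_u(x-b(u))$ on $\Gamma^\circ$. By thickness, any $y,w$ attached to the same vertex satisfy
$$(x)_y=\gamma\,(x)_w\ \text{ on }\mathcal A,\quad\text{for some }\gamma>0.\tag{4}$$

**Step 2: factorising (4).** Call two non-constant species *twins* if their coordinate functions, restricted to $S$, are positive multiples of each other. This is an equivalence relation. For a twin class $I$, let $(x)^I_y$ be the product of the factors of $(x)_y$ belonging to species in $I$. Write $y\approx_Iw$ if $(x)^I_y$ and $(x)^I_w$ are proportional on $\mathcal A$.

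Let $y,w$ be attached to the same vertex. Since all reactions are active, there is $x^*\in\Gamma$ with $x^*\ge y$. By (4), also $x^*\ge w$. Dividing (4) by its value at $x^*$ gives
$$\prod_i\prod_{0\le l<y_i}\frac{x_i-l}{x^*_i-l}=\prod_i\prod_{0\le l<w_i}\frac{x_i-l}{x^*_i-l}\quad\text{on }\mathcal A,$$
and all denominators are positive.

The factors of constant species equal $1$ on $\mathcal A$. The other factors are non-constant affine functions on $\mathcal A$ with value $1$ at $x^*$. By unique factorisation, the two lists of these factors agree up to order. Two equal factors belong to twin species. Hence
$$y\approx_Iw\quad\text{for every twin class }I.\tag{5}$$
If $\Gamma$ is not resonant, equal factors belong to the same species. In that case $y_i=w_i$ for every non-constant $i$.

**Step 3: one complex for each vertex.** We construct $\hat y(u)\in\mathbb N^n$ for each vertex $u$, vanishing on the constant species, such that
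$$\hat y(r^+)-\hat y(r^-)=\zeta_r\quad\text{and}\quad \hat y(r^-)\approx_Iy_r\quad\text{for all }r\text{ and }I.\tag{6}$$

If $\Gamma$ is not resonant, take any complex attached to $u$ and erase its constant species. By Step 2, the result does not depend on the choice, and (6) holds.

In general, treat each connected component of the graph and each twin class $I$ separately. Fix $i\in I$. Choose a vertex $u_0$ of the connected component that minimises $b(u)_i$, and a complex $y^0$ attached to $u_0$. Define the $I$-coordinates of $\hat y(u)$ to be those of
$$y^0+b(u)-b(u_0).$$
The vector $b(u)-b(u_0)$ lies in $S$ and has nonnegative $i$-th coordinate. So all its $I$-coordinates are nonnegative. Thus $\hat y(u)\in\mathbb N^n$, and the first identity in (6) holds.

For the second, suppose that $y,w,y+\zeta,w+\zeta$ are nonnegative on $I$. Then we have the polynomial identity
$$(x)^I_{y+\zeta}\,(x-\zeta)^I_w=(x)^I_{w+\zeta}\,(x-\zeta)^I_y ,$$
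as one sees by writing both sides with factorials at large integer $x$. If $\zeta\in S$, then $\mathcal A-\zeta=\mathcal A$. None of the four factors is identically zero on $\mathcal A$, and polynomials on $\mathcal A$ form an integral domain. Hence
$$y\approx_Iw\ \Longrightarrow\ y+\zeta\approx_Iw+\zeta.\tag{7}$$

Call $u$ *good* if $\hat y(u)\approx_Iy$ for every $y$ attached to $u$. By (5), $u_0$ is good. By (7) and (5), if $r^-$ is good, then so is $r^+$. The connected component is strongly connected, so all its vertices are good. This proves (6).

**Step 4: the network.** Put $\hat y_r=\hat y(r^-)$. The constant species contribute a positive constant factor to $(x)_{y_r}$ on $\mathcal A$, because $r$ is active. Multiplying the relations (6) over all $I$ gives $(x)_{y_r}=\gamma_r(x)_{\hat y_r}$ on $\mathcal A$. Evaluating at a state where $r$ is active shows that $\gamma_r>0$.

The network $\hat G$ is the image of the presentation graph under $u\mapsto\hat y(u)$, so it is weakly reversible. Take any linear relation among its reaction vectors. Lift it to an element of $K$ by placing each coefficient on one preimage edge. By (P3) the lift is a circulation, and the image of a circulation is a circulation. So $\hat G$ has deficiency zero.

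In the non-resonant case, $\hat G=G^\flat$. ∎

### Part (d)

Consider
$$5A+3C\xrightarrow{\kappa_1}7A+B+2C,\qquad 2A+2B\xrightarrow{\kappa_2}B+C .$$
The reaction vectors are $\zeta=(2,1,-1)$ and $-\zeta$. The rates below show that $\Gamma=\{z_0,z_1,z_2\}$ is a component.

| state | rate of $+\zeta$ | rate of $-\zeta$ |
|---|---|---|
| $z_0=(7,1,4)$ | $60480\,\kappa_1$ | $0$ |
| $z_1=(9,2,3)$ | $90720\,\kappa_1$ | $144\,\kappa_2$ |
| $z_2=(11,3,2)$ | $0$ | $660\,\kappa_2$ |

Put $\tau=15120\,\kappa_1/\kappa_2$. By detailed balance, the stationary law satisfies
$$\pi(z_1)/\pi(z_0)=\tau/36,\qquad \pi(z_2)/\pi(z_1)=\tau/110.$$
Also $z_1!/z_0!=36$ and $z_2!/z_1!=110$. So $\pi=\pi_{c,\Gamma}$ whenever $c^\zeta=\tau$, and $\mathcal P_\Gamma=\mathbb R^2_{>0}$.

Suppose that an equivalent weakly reversible system of deficiency zero exists. In a deficiency zero network, distinct reactions have distinct reaction vectors. Otherwise, the weights $1$ and $-1$ on two such reactions would give an element of $K$ that is not a circulation.

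So the jump $+\zeta$ comes from a single reaction $y\to y+\zeta$. It is active at $z_0$ and $z_1$ but not at $z_2$. This forces $y=(i,j,3)$ with $i\le7$ and $j\le1$. The ratio of its rates at $z_1$ and $z_0$ must be
$$\frac{36}{(9-i)(8-i)(2-j)}=\frac{90720}{60480}=\frac32 .$$
Hence $(9-i)(8-i)(2-j)=24$. Since $24$ is not a product of two consecutive integers, $j=0$ and $i=5$.

Then $y+\zeta=(7,1,2)\le z_0$. By weak reversibility, a path of reactions leads from $y+\zeta$ back to $y$. This path can be fired from $z_0$, and it ends at $z_0-\zeta\notin\Gamma$. But $\Gamma$ is closed for any equivalent system, a contradiction. ∎

### Corollary 2

The implication 2 ⇒ 1 is trivial. For 1 ⇒ 3, the hypothesis provides a component that is not contained in the finite union of hyperplanes from Section 2. It is thick and not resonant, so Theorem 1(a) and (c) apply.

For 3 ⇒ 2, let $\Gamma$ be a component with more than one state. On $\Gamma$, the system is equivalent to a mass-action system on the subnetwork $H\subseteq G^\flat$ formed by the images of the active reactions. Every linear relation among the reaction vectors of $H$ is a circulation of $G^\flat$, so $H$ has deficiency zero. A closed walk in $\Gamma$ that uses all active reactions gives a strictly positive such relation, so $H$ is weakly reversible. The deficiency zero theorem and the ACK theorem finish the proof. ∎

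## 6. Proof of Theorem 3

**(a)** Under independent Poisson variables with means $c_i$, the polynomial $(x)_y$ has mean $c^y$. So $P_{c,T}$ has mean $-\sum_{r\notin T}\kappa_rc^{y_r}$, and therefore $P_{c,T}\ne0$ for $T\ne R$. If $c$ is not complex balanced, then also $P_{c,R}\neq0$.

The product $\prod_{T\subseteq R}P_{c,T}$ is then nonzero and has degree at most $d\,2^k$. By (1), it vanishes on every component where $\pi_{c,\Gamma}$ is stationary.

**(b)** By Lemma 6 and thickness, $P_c$ vanishes on $W^{-1}(\theta)$ for each $\theta\in\Theta$. Complete $\theta=Wx$ to linear coordinates $(\theta,u)$ on $\mathbb R^n$, and write
$$P_c=\sum_\nu p_\nu(\theta)u^\nu,\qquad\deg p_\nu\le d-|\nu| .$$
Every $p_\nu$ vanishes on $\Theta$. By hypothesis, $p_\nu=0$ for $\nu\ne0$. Thus $P_c(x)=p_0(Wx)$.

Let $Y=W^{-1}(\theta)\cap\mathbb N^n$ be any nonempty fibre. For each $r$, the map $x\mapsto x+\zeta_r$ is a bijection from $\{x\in Y:x\ge y_r\}$ onto $\{x\in Y:x\ge y'_r\}$. It follows that
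$$\sum_{x\in Y}\frac{c^x}{x!}P_c(x)=0 .$$
As $P_c$ is constant on $Y$, it vanishes there. So $P_c=0$ on $\mathbb N^n$, and $c$ is complex balanced.

**(c)** Let $p\ne0$ have degree at most $d-1$ and vanish on $\Theta$. Take species $A_i,B_i$ for $1\le i\le q$, and all reactions
$$w+A_i\rightleftharpoons w+B_i,\qquad w\in\mathbb N^{2q},\ |w|\le d-1 .$$
Put $(Wx)_i=x_{A_i}+x_{B_i}$. The components are the fibres $\Gamma_\theta$ of $W$ in $\mathbb N^{2q}$, and $\Gamma_\theta^\circ=\Gamma_\theta$. For $\theta\in\Theta$, all reactions are active on $\Gamma_\theta$, and its $A$-coordinates cover $\{0,\dots,d\}^q$. So $\Gamma_\theta$ is thick.

If all rate constants equal $1$, then $\mathbf 1=(1,\dots,1)$ is complex balanced. The polynomials $(x)_{w+A_1}/x_{A_1}$ with $|w|\le d-1$ form a basis of the polynomials of degree at most $d-1$. So we can write
$$x_{A_1}\,p(Wx)=\sum_w\eta_w\,(x)_{w+A_1}.$$
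Change the constant of $w+A_1\to w+B_1$ to $1+\varepsilon\eta_w$, with $\varepsilon>0$ small enough to keep all constants positive.

For $\theta\in\Theta$, the rates on $\Gamma_\theta$ are unchanged, so $\pi_{\mathbf 1,\Gamma_\theta}$ remains stationary. However, now
$$P_{\mathbf 1}(x)=\varepsilon\,(x_{B_1}-x_{A_1})\,p(Wx)\neq0 .$$
If some $c$ were complex balanced, the ACK theorem and uniqueness would give $\pi_{c,\Gamma_\theta}=\pi_{\mathbf 1,\Gamma_\theta}$ for $\theta\in\Theta$. Then $c^{\zeta_r}=1$ for all $r$, so $P_c=P_{\mathbf 1}\ne0$, a contradiction. ∎

## 7. Proof of Theorem 4

**Structure of $\Gamma$.** We use the standard monotonicity argument for Petri nets. Call $p\in\mathbb N^n$ a *period* if $\Gamma+p\subseteq\Gamma$.

If $x\le x'$ are in $\Gamma$, then $x'-x$ is a period. Indeed, a reaction sequence leading from $x$ to any $z\in\Gamma$ can also be fired from $x'$, and it then leads to $z+x'-x$. So the periods span $V$. They are closed under addition and vanish on $D$, which gives $V\subseteq\mathbb R^U$.

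By Dickson's lemma, $\Gamma$ has finitely many minimal states. Every state is a minimal state plus a period. So each species of $U$ lies in the support of a period, and some period $p^*$ has support exactly $U$.

Suppose that $x,x'\in\Gamma$ and $x^D\le x'^D$. For large $j$ we have $x\le x'+jp^*$, so $x'+jp^*-x$ is a period. Therefore $x^D=x'^D$ and $x'-x\in V$. This has two consequences.

* Distinct elements of $F$ are incomparable. So for $f,f'\in F$, $(f')_f$ equals $f!$ if $f=f'$ and $0$ otherwise.
* If $(f,u)\in\Gamma$, then $u\in u_f+V$.

The first consequence shows that the saturated system is equivalent to $(G,\kappa)$ on $\Gamma$. Each of its reactions is active at some state $(f,u_f)+jp^*$, so all its complexes have $D$-part in $F$. In the proofs of (a) and (b), $P_c$ and $\Gamma^\circ$ refer to the saturated system. We have
$$P_c(f,u)=f!\,Q_f(u)\qquad(f\in F).$$

**(a)** If each $Q_f$ vanishes on $u_f+V$, then $P_c=0$ on $\Gamma$. Lemma 6 gives stationarity.

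Conversely, assume stationarity and fix $f\in F$. For each reaction $y\to y'$ of the saturated system with $y'^D=f$, choose $z\in\Gamma$ with $z\ge y$. Then $z^D=y^D$, so the state $z'=z+y'-y\in\Gamma$ has $D$-part $f$. Choose $x^*=(f,u_f)+jp^*$ above all these finitely many states $z'$.

Let $p$ be any period and put $x=x^*+p$. Each $x-z'$ is a period, so
$$x-(y'-y)=z+(x-z')\in\Gamma .$$
For reactions with $y'^D\ne f$, we have $x\not\ge y'$. Thus $x\in\Gamma^\circ$, and $P_c(x)=0$ by Lemma 6.

Choose a basis $p_1,\dots,p_e$ of $V$ consisting of periods. The polynomial $P_c$ vanishes on $x^*+\mathbb Np_1+\dots+\mathbb Np_e$, hence on $x^*+V$. So $Q_f$ vanishes on $u_f+V$.

**(b)** If $V=\mathbb R^U$ and $\pi_{c,\Gamma}$ is stationary, then (a) shows that every $Q_f$ is the zero polynomial. By linear independence, every $\beta_y$ is zero. So $c$ is complex balanced for the saturated system. The converse is the ACK theorem.

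**(c)** Take all rate constants equal to $1$ in
$$A+B\to0\to2A+2B,\qquad 2A+B\to3A+2B\to A,\qquad 3A+B\to2A .$$
The diagonal $\Gamma=\{(j,j):j\in\mathbb N\}$ is a component, with the following rates.

| change in $j$ | total rate |
|---|---|
| $+2$ | $1$ |
| $+1$ | $j^2(j-1)$ |
| $-1$ | $j^2+j^2(j-1)(j-2)$ |
| $-2$ | $j^2(j-1)^2(j-2)$ |

For $c=\mathbf 1$,
$$P_{\mathbf 1}(j,j)=\big[j^2(j-1)^2-j^2\big]+\big[j-j^2(j-1)\big]+\big[j(j-1)-j^2(j-1)(j-2)\big]=0 .$$
So $\pi_{\mathbf 1,\Gamma}$ is stationary by Lemma 6.

Suppose that an equivalent mass-action system has a complex balanced $c$. By the ACK theorem and uniqueness, $c_Ac_B=1$. All its reactions are active on $\Gamma$, so their reaction vectors are among $\pm(1,1)$ and $\pm(2,2)$. The rates at $j=0$ and $j=1$ force it to contain $0\to2A+2B$ and $A+B\to0$, each with constant $1$.

The flow out of the set of complexes $\{0,A+B\}$ is thus at least $1$. By complex balance, so is the flow into it. Only three reactions could carry this inflow:
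$$2A+2B\to0,\qquad 3A+3B\to A+B,\qquad 2A+2B\to A+B .$$
The first is excluded because the jump $-2$ has rate $0$ at $j=2$. The second is excluded because its rate grows like $j^6$, while the total rate of the jump $-2$ grows like $j^5$.

So the third has rate constant at least $1$. Together with $A+B\to0$, it gives the jump $-1$ a rate of at least $8$ at $j=2$. The true rate is $4$, a contradiction. ∎

**Remark.** Example 2 of [3] considers $A\to B$ and $2B\to2A$, with constants $\rho(\theta-1)$ and $\rho$, on the component $x_A+x_B=\theta$. It states that no equivalent complex balanced system exists, which would contradict Theorem 4(b). That statement is incorrect. On this component,
$$(\theta-1)x_A=x_A(x_A-1)+x_Ax_B.$$
So the system is equivalent to the cycle $2A\to A+B\to2B\to2A$ with all constants $\rho$, for which $(1,1)$ is complex balanced.

## References

1. D. F. Anderson, G. Craciun, T. G. Kurtz, *Product-form stationary distributions for deficiency zero chemical reaction networks*, Bull. Math. Biol. 72 (2010); arXiv:0803.3042.
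2. D. Cappelletti, B. Joshi, *Graphically balanced equilibria and stationary measures of reaction networks*, arXiv:1710.05425.
3. D. Cappelletti, C. Wiuf, *Product-form Poisson-like distributions and complex balanced reaction systems*, SIAM J. Appl. Math. 76 (2016), 411–432. Numbering follows arXiv:1507.02195.
4. M. Feinberg, *Complex balancing in general kinetic systems*, Arch. Rational Mech. Anal. 49 (1972).
5. L. Hoessly, C. Wiuf, P. Xia, *Reaction cleaving and complex-balanced distributions for chemical reaction networks with general kinetics*, Peer Community J. 5 (2025), e87; arXiv:2301.04091.
6. H. Hong, B. S. Hernandez, J. Kim, J. K. Kim, *Computational translation framework identifies biochemical reaction networks with special topologies and their long-term dynamics*, arXiv:2212.01171.
7. F. Horn, *Necessary and sufficient conditions for complex balancing in chemical kinetics*, Arch. Rational Mech. Anal. 49 (1972), 172–186.
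8. F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.
9. M. D. Johnston, *Translated chemical reaction networks*, Bull. Math. Biol. 76 (2014).
10. S. Haddad, P. Moreaux, M. Sereno, M. Silva, *Product-form and stochastic Petri nets: a structural approach*, Performance Evaluation 59 (2005).
11. G. Enciso, R. Erban, J. Kim, *Identifiability of stochastically modelled reaction networks*, arXiv:2006.02272.
12. J. Mairesse, H.-T. Nguyen, *Deficiency zero Petri nets and product form*, arXiv:0905.3158.
13. S. G. Marehalli Srinivas, M. Polettini, M. Esposito, F. Avanzini, *Deficiency, kinetic invertibility, and catalysis in stochastic chemical reaction networks*, arXiv:2302.10516.
14. B. Pascual-Escudero, L. Hoessly, *An algebraic approach to product-form stationary distributions for some reaction networks*, arXiv:2012.03227.
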